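# A short proof of the Kapouleas–Yang doubling theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kapouleas and Yang constructed embedded minimal surfaces of genus $m^2+1$ in $\mathbb S^3$ by doubling the Clifford torus. We reprove their theorem, with the same initial surfaces and the same weighted estimate. If the neck size is chosen in advance from a Green's function, then the Jacobi operator of the initial surface is invertible on symmetric functions, with inverse bounded by a power of $m$. The theorem follows from one application of the contraction principle in an unweighted Hölder space.

## 1. Introduction

### Previous proofs

Kapouleas and Yang [KY] glue $m^2$ catenoidal necks of size $\tau$ to two tori parallel to the Clifford torus. They analyse an approximate kernel, solve the linearized equation with decay estimates on three kinds of regions, and patch the solutions together modulo a substitute kernel. They remove that obstruction by a force computation and Schauder's fixed point theorem, applied over a family of surfaces with varying $\tau$. Wiygul [W] extended this method to rectangular lattices and stackings.

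Kapouleas's linearized doubling [K] replaces the parallel tori by graphs of Green's functions. Kapouleas and McGrath [KM1] developed it into a general theorem, from which they recover the square lattice doublings. Chu and Stern [CS] recast that theorem variationally. Its proof also solves the linear equation modulo obstructions and then finds a fixed point over a family of surfaces. So does Caniato's recent square lattice doubling in $\mathbb S^4$ [C].

Following a proposal of Pitts and Rubinstein [PR], Ketover, Marques and Neves [KMN] obtained doublings from equivariant min-max theory. That argument relies on the regularity theory and genus control for min-max limits. It does not give the quantitative description in [KY]; see the discussion in [KM2].

### What is new

We show that no obstruction has to be handled at all. The proof has three steps.

1. The Green's function of $\Delta+4$ determines $\tau$ and an explicit first correction. The remaining error is $\tau^2$ times a power of $m$.
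2. The same Green's function extends the dilation Jacobi field of the catenoid to a function $U$ that the Jacobi operator sends to approximately $-4$. Testing with $1$ and $U$ gives a spectral gap of order at least $m^{-6}$.
3. Since $\tau$ is exponentially small in $m^2$, powers of $m$ are harmless, and the contraction principle applies.

The main new point is Step 2 (Proposition 4), whose proof is elementary. It replaces the approximate and substitute kernels, the weighted linear theory, the patching, the balancing formula and the family of initial surfaces. It also shows that the minimal surface has equivariant index one and equivariant nullity zero.

The choice of $\tau$ in Step 1 is the matching condition of linearized doubling [K, KM1]. Absorbing polynomial losses in powers of $\tau$ is also done in [C]. Improving an approximate solution until a crude spectral gap suffices is a familiar device; see, for example, [MMP]. No result from these papers is used. We use only the formula for the linearized mean curvature and textbook elliptic theory [GT]: interior $L^p$ and Schauder estimates, the Poincaré inequality, and the variational characterization of eigenvalues.

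## 2. The theorem

We recall the setting of [KY]. The coordinates
$$(x,y,z)\mapsto\big(\cos(z+\tfrac\pi4)e^{\sqrt2 iy},\ \sin(z+\tfrac\pi4)e^{\sqrt2 ix}\big)$$
identify $(\mathbb R^2/\sqrt2\pi\mathbb Z^2)\times(-\frac\pi4,\frac\pi4)$ with $\mathbb S^3$ minus two circles. The Clifford torus is $\{z=0\}$, and the round metric is
$$g=\hat g+\sin (2z)\,S,\qquad \hat g=dx^2+dy^2+dz^2,\qquad S=dx^2-dy^2 .$$
Let $\mathscr G$ be the group of isometries generated by the horizontal translations in $\frac{\sqrt2\pi}{m}\mathbb Z^2$ and the maps sending $(x,y,z)$ to $(-x,y,z)$, $(x,-y,z)$ and $(y,x,-z)$.

We divide by the translations and work in $T\times(-\frac\pi4,\frac\pi4)$, where $T=\mathbb R^2/\frac{\sqrt2\pi}{m}\mathbb Z^2$. "Invariant" means invariant under $\mathscr G$. Let $r$ be the distance to $0$ in $T$. The disc $\{r\le 2/m\}$ is embedded.

Fix a smooth function $\psi:\mathbb R\to[0,1]$ equal to $0$ near $(-\infty,1]$ and to $1$ near $[2,\infty)$. Given $\zeta\in\mathbb R$, define $\tau$ and $a>0$ by
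$$\tau=e^{\zeta}m^{-1}e^{-m^2/4\pi},\qquad \tau\cosh a=1/m .$$
Let $\Sigma$ be the union of the *neck*
$$\{(\tau\cosh t\cos\theta,\ \tau\cosh t\sin\theta,\ \tau t):|t|\le a\}$$
and the two *sheets* $\{z=\pm\varphi(r),\ r\ge 1/m\}$, where
$$\varphi=(1-\psi(mr))\,\tau\operatorname{arccosh}(r/\tau)+\psi(mr)\,\tau a .$$
This is a closed embedded surface of genus two. Its preimage $M\subset\mathbb S^3$ is the initial surface of [KY]. It is a connected $m^2$-fold cover of $\Sigma$, so it has genus $m^2+1$.

Let $\nu$ be the unit normal that points away from $\{z=0\}$ on the sheets. It is preserved by $\mathscr G$. For a function $\phi$, let $M_\phi$ be the image of $X_\phi(p)=\exp_p(\phi(p)\nu(p))$.

Define a length scale $R$ and a conformal metric $\chi$ on the surface by
$$\frac1R=\frac{1-\psi(mr)}{r}+\psi(mr)\,\frac m2,\qquad \chi=R^{-2}g .$$
Thus $R=r\ge\tau$ on the neck, and $1/m\le R\le2/m$ on the sheets. (In [KY], $1/R$ is called $\rho$. The arXiv version misprints $m/2$ as $2/m$; its estimates use $\rho\asymp m$ on the sheets.) Let $B_p$ be the unit $\chi$-ball about $p$.

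**Theorem.** *There are absolute constants $\underline c,C$ with the following property. Let $\beta,\gamma\in(0,1)$, and let $m$ be large in terms of $\beta,\gamma$. Then there are $\zeta\in[-\underline c,\underline c]$ and a smooth invariant function $\phi$ on the corresponding surface $M$ such that*
$$\|\phi\|_{C^{2,\beta}(B_p,\chi)}\le C\tau\,(mR(p))^\gamma\qquad\text{for all }p\in M,\tag{1}$$
*and $M_\phi$ is an embedded $\mathscr G$-invariant minimal surface of genus $m^2+1$.*

*Moreover, on invariant functions the Jacobi operator of $M_\phi$ has index one and trivial kernel.*

The first paragraph is the main theorem of [KY]. There the estimate is written $\|\phi\|_{2,\beta,\gamma}\le C\tau$, which is (1) with a weight $\tilde f$ in place of $(mR)^\gamma$. That weight equals $1$ on the sheets. On the neck it is at least $e^{-\gamma\underline a(1-|t|/a)}$, where $\underline a$ is the value of $a$ for $\zeta=0$. We have $|a-\underline a|\le\underline c+1$, and on the neck
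$$mR=\frac{\cosh t}{\cosh a}\le 2e^{|t|-a}.\tag{2}$$
Hence $(mR)^\gamma\le C\tilde f$, and (1) implies their estimate.

From now on $m$ is large. The letters $c,C,N$ denote positive constants that may change from line to line. Unless indicated, they depend only on the fixed cutoff $\psi$.

## 3. The neck size

Put $\Delta_0=\partial_x^2+\partial_y^2$, and
$$\ell=(1-\psi(mr))\log(mr),\qquad b=\log\frac{2}{m\tau}=\frac{m^2}{4\pi}+\log2-\zeta .$$

**Lemma 1.** *There are a number $\zeta$ with $|\zeta|\le C$ and an invariant function $w$ on $T$ such that, on $T\setminus\{0\}$,*
$$(\Delta_0+4)(b+\ell+w)=0,\qquad |D^jw|\le C_j\,m\,r^{1-j}\quad(j\ge0).\tag{3}$$

*Proof.* Use the variable $\xi=m(x,y)$ on the fixed torus $T_1=\mathbb R^2/\sqrt2\pi\mathbb Z^2$, which has area $2\pi^2$ and first nonzero eigenvalue $2$. There $\ell$ does not depend on $m$. We have $\Delta_\xi\ell=2\pi\delta_0+\kappa$, where $\kappa$ is smooth and $\int\kappa=-2\pi$.

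Let $\epsilon=4/m^2\le1$, and let $v$ be the unique solution of
$$(\Delta_\xi+\epsilon)v=-\kappa-\tfrac1\pi-\epsilon\ell .$$
By uniqueness, $v$ is invariant. Since $\kappa+\frac1\pi$ has mean zero, the mean of $v$ is that of $-\ell$. On functions of mean zero, $(\Delta_\xi+\epsilon)^{-1}$ has $L^2$ operator norm at most $1$. So $\|v\|_{L^2}\le C$. The right side is bounded in $L^4$, and therefore $\|v\|_{C^1}\le C\|v\|_{W^{2,4}}\le C$.

Set
$$\zeta=\log2-v(0),\qquad w=v-v(0).$$
Then $b+\ell+w=\frac{m^2}{4\pi}+\ell+v$, and $\Delta_\xi+\epsilon$ annihilates this function away from $0$.

Finally, $|w|\le C|\xi|$, and the $j$-th derivatives of $(\Delta_\xi+\epsilon)w=-\kappa-\epsilon b-\epsilon\ell$ are bounded by $C_j|\xi|^{-1-j}$. Interior estimates on discs of radius $|\xi|/2$ give $|D_\xi^jw|\le C_j|\xi|^{1-j}$. Scaling back gives (3). ∎

We fix this $\zeta$ for the rest of the paper. Then $a$ and $b$ differ from $m^2/4\pi$ by at most $C$. We regard $\ell$ and $w$ as functions on $\Sigma$ by vertical projection.

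## 4. Two identities

Let $A$ and $H=\operatorname{tr}_gA$ be the second fundamental form and mean curvature of $\Sigma$, with $A(X,Y)=g(\nabla_XY,\nu)$. Let $\hat A$, $\hat H$ and $n=(n_1,n_2,n_3)$ be the Euclidean counterparts of $A$, $H$ and $\nu$. Put
$$\hat\chi=R^{-2}\hat g,\qquad V=R^2|\hat A|^2_{\hat g}.$$

On the neck, $\hat\chi=dt^2+d\theta^2$. On each sheet, in the coordinate $\xi$, the metric $\hat\chi$ converges smoothly as $m\to\infty$ to a fixed metric on $T_1\setminus\{|\xi|<1\}$. So $(\Sigma,\hat\chi)$ has uniformly bounded geometry and area at most $Cm^2$.

For a function or tensor $f$ on $\Sigma$, we write $f=O(\omega)$ if $|\nabla^jf|\le C_j\omega$ for all $j\geq 0$, with norms and derivatives taken in $\hat\chi$. We write $f=\tilde O(\omega)$ if $|\nabla^jf|\le C_jm^{N_j}\omega$ for all $j\ge0$.

On the neck,
$$n=(-\operatorname{sech}t\cos\theta,\,-\operatorname{sech}t\sin\theta,\,\tanh t),\qquad \hat A=\tau(d\theta^2-dt^2),\qquad V=2\operatorname{sech}^2t .$$
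On the sheets, the expansion $\operatorname{arccosh}s=\log(2s)+O(s^{-2})$ gives
$$\varphi=\tau(b+\ell)+\tilde O(\tau^3),\qquad\text{and hence}\qquad V=\tilde O(\tau^2).\tag{4}$$
It follows that, on all of $\Sigma$,
$$\begin{gathered}dR,\ dx,\ dy=O(R),\qquad dz,\ \hat A=O(\tau),\qquad z=\tilde O(\tau),\\ n_1,\ n_2=O(\tau/R),\qquad n_3=O(1),\qquad w=O(mR).\end{gathered}\tag{5}$$
We use $R\ge\tau$ freely below.

The linearization of $R^2H$ under normal variations is $\mathcal L$, and we compare it with a model operator $\mathcal L_0$:
$$\mathcal L=R^2(\Delta_g+|A|_g^2+2)=\Delta_\chi+R^2(|A|_g^2+2),\qquad \mathcal L_0=\Delta_{\hat\chi}+V+4R^2 .$$

**Lemma 2.** *We have $\chi=\hat\chi+\tilde O(\tau)$ and $R^{-1}A=O(1)$. The coefficients of $\mathcal L-\mathcal L_0$ are $\tilde O(\tau)$, and*
$$R^2H=R^2(\hat H+4zn_3)+\tilde O(\tau^2).\tag{6}$$

*Proof.* On $\Sigma$ we have $S=O(R^2)$, so $\chi-\hat\chi=R^{-2}\sin(2z)S=\tilde O(\tau)$. Also $\langle dx^i,dx^j\rangle_{\hat g}=\delta_{ij}-n_in_j$ on $\Sigma$. Therefore
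$$\operatorname{tr}_{\hat\chi}S=R^2(n_2^2-n_1^2)=O(\tau^2),\qquad R^{-2}|S|^2_{\hat\chi}=2R^2+O(\tau^2).\tag{7}$$

Up to symmetry in the lower indices, the nonzero Christoffel symbols of $g$ are
$$\Gamma^3_{22}=-\Gamma^3_{11}=\cos2z,\qquad \Gamma^1_{13}=\frac{\cos 2z}{1+\sin2z},\qquad \Gamma^2_{23}=-\frac{\cos2z}{1-\sin2z}.$$
Regard $n$ as a covector annihilating $T\Sigma$. Then $g(\nu,\cdot)=n/|n|_g$, so
$$|n|_g\,A=\hat A+\sum n_k\Gamma^k_{ij}\,dx^idx^j .$$
By (5), the terms with $k=1,2$ are $O(\frac\tau R\cdot R\cdot\tau)$. Moreover $\cos2z=1+\tilde O(\tau^2)$ and $|n|_g=1+\tilde O(\tau^3/R^2)$. Hence
$$A=\hat A-n_3S+\tilde O(\tau^2).$$
In particular $R^{-1}A=O(1)$. Using (5) and (7), we obtain
$$\begin{aligned}R^2H=\operatorname{tr}_\chi A&=\operatorname{tr}_{\hat\chi}A-2zR^{-2}\langle S,A\rangle_{\hat\chi}+\tilde O(\tau^2)\\&=R^2\hat H+4zn_3R^2+\tilde O(\tau^2),\\[4pt] R^2|A|_g^2=|R^{-1}A|^2_\chi&=V+n_3^2R^{-2}|S|_{\hat\chi}^2+\tilde O(\tau)\\&=V+2R^2+\tilde O(\tau).\end{aligned}$$
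The last formula and $\chi=\hat\chi+\tilde O(\tau)$ give the claim about $\mathcal L-\mathcal L_0$. ∎

Define the smooth invariant functions
$$h=zn_3/\tau,\qquad U=h-1+w .$$
On the neck, $h-1=t\tanh t-1$ is the Jacobi field generated by dilating the catenoid.

**Lemma 3.** *We have*
$$R^2H+\mathcal L_0(\tau w)=\tilde O(\tau^2),\qquad\qquad \mathcal L_0U=-4R^2+\tilde O(\tau).$$

*Proof.* We first check that
$$\begin{aligned}R^2h&=R^2(b+\ell)+\tilde O(\tau^2),\\ R^2\hat H&=\tau R^2\Delta_0\ell+\tilde O(\tau^3),\\ (\Delta_{\hat\chi}+V)(h-1)&=R^2\Delta_0\ell+\tilde O(\tau^2).\end{aligned}\tag{8}$$
On the sheets, which are graphs of slope $\tilde O(\tau)$, all three lines follow from (4). On the neck, the last two lines read $0=0$. The first holds there because $b+\ell=\log(2\cosh t)$ and
$$t\tanh t-\log(2\cosh t)=O\big((1+|t|)\operatorname{sech}^2t\big).$$

Put $F=R^2(\Delta_0+4)(b+\ell)$. By (6) and (8),
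$$R^2H=\tau F+\tilde O(\tau^2),\qquad \mathcal L_0(h-1)=F-4R^2+\tilde O(\tau^2).$$
It remains to show that $\mathcal L_0w=-F+\tilde O(\tau)$.

Since $w$ is the restriction of an ambient function independent of $z$,
$$\Delta_{\hat\chi}w=R^2\big(\Delta_0w-D^2w(n,n)+\hat H\,Dw\cdot n\big).$$
By (3) and (5), each of $R^2D^2w(n,n)$, $R^2\hat H\,Dw\cdot n$ and $Vw$ is $O(m\tau^2/R)$, and hence $\tilde O(\tau)$. So
$$\mathcal L_0w=R^2(\Delta_0+4)w+\tilde O(\tau)=-F+\tilde O(\tau),$$
by (3). ∎

## 5. The spectral gap

In this section, integrals and the $L^2$ norm $\|\cdot\|$ refer to $(\Sigma,\hat\chi)$.

**Proposition 4.** *The eigenvalues $\lambda_1\le\lambda_2\le\cdots$ of $-\mathcal L_0$ on invariant functions satisfy*
$$\lambda_1\le-cm^{-2},\qquad\lambda_2\ge cm^{-6}.$$

*Proof.* The quadratic form of $-\mathcal L_0$ is
$$Q(u)=\int |du|^2-(V+4R^2)u^2 .$$
Since $Q(1)\le-\int V\le-1$ and $\|1\|^2\le Cm^2$, the bound on $\lambda_1$ follows. To bound $\lambda_2$, we find a subspace of codimension at most one on which $Q\ge cm^{-6}\|\cdot\|^2$.

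*Step 1: codimension two.* On the neck, an invariant function $u$ is $\pi$-periodic in $\theta$, and its average $\bar u(t)$ over $\theta$ is even in $t$. Let $t_0=\log2$, and let $W$ be the space of invariant $H^1$ functions with
$$\bar u(t_0)=\bar u(a)=0 .$$
We claim that every $u\in W$ satisfies
$$\int Vu^2\le\tfrac12\|du\|^2,\qquad \int R^2u^2\le Cm^{-2}\|du\|^2,\qquad \|u\|^2\le Cm^4\|du\|^2.\tag{9}$$
We prove these inequalities separately on the sheets and on the neck.

On a sheet, $u$ has mean zero on the boundary circle. The Poincaré inequality on the fixed connected domain $T_1\setminus\{|\xi|<1\}$ gives $\int u^2\le C\int|du|^2$. This implies (9) there, because $V=\tilde O(\tau^2)$ and $R\le2/m$.

On the neck, $V$ and $R$ depend only on $t$, so we may treat $u-\bar u$ and $\bar u$ separately. By $\pi$-periodicity,
$$\int(u-\bar u)^2\,d\theta\le\tfrac14\int(\partial_\theta u)^2\,d\theta .$$
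Since $V\le2$ and $R\le1/m$, this proves (9) for $u-\bar u$.

For $\bar u$ it suffices to work on $[0,a]$. By Cauchy–Schwarz,
$$\bar u(t)^2\le(t-t_0)\int_{t_0}^t(\bar u')^2,\qquad\qquad \bar u(t)^2\le(a-t)\int_0^a(\bar u')^2 .$$
The first bound gives the first inequality of (9) on each of $[0,t_0]$ and $[t_0,a]$, because $V\le\min(2,8e^{-2t})$ and
$$\int_0^{t_0}2(t_0-t)\,dt=(\log 2)^2<\tfrac12,\qquad \int_{t_0}^\infty8e^{-2t}(t-t_0)\,dt=\tfrac12 .$$
The second bound gives the other two inequalities, by (2) and $a\le Cm^2$. This proves (9). In particular,
$$Q(u)\ge\tfrac13\|du\|^2\qquad(u\in W).$$

*Step 2: adding $U$.* We have $0\le h\le Cm^2$ and $|w|\le C$. So $-C\le U\le Cm^2$ on $\Sigma$, and $\|U\|^2\le Cm^6$. On the sheets, $U\ge\frac{m^2}{4\pi}-C$ by (4). In particular $\bar U(a)>0$, so $U\notin W$.

The integral of $R^2$ over a region is its Euclidean area. This is at most $Cm^{-2}$ for $\Sigma$, and at least $(2\pi^2-\pi)m^{-2}$ for each sheet. Lemma 3 therefore gives
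$$Q(U)=-\int U\mathcal L_0U\ \ge\ 4\int R^2U-m^N\tau\ \ge\ 1 .$$
For $u\in W$, Lemma 3, Cauchy–Schwarz and (9) bound the cross term:
$$\Big|\int u\,\mathcal L_0U\Big|\le4\Big(\int R^2\Big)^{1/2}\Big(\int R^2u^2\Big)^{1/2}+m^N\tau\|u\|\le Cm^{-2}\|du\| .$$
Hence, for all $u\in W$ and $s\in\mathbb R$,
$$Q(u+sU)\ge\tfrac14\big(\|du\|^2+s^2\big)\ge cm^{-6}\|u+sU\|^2 .$$
The space $W\oplus\mathbb RU$ has codimension at most one, so $\lambda_2\ge cm^{-6}$. ∎

Write $|\cdot|_{k,\beta}$ for the unweighted $C^{k,\beta}(\Sigma,\hat\chi)$ norm. By Proposition 4, for each invariant $f\in C^{0,\beta}$ the equation $\mathcal L_0u=f$ has a unique invariant solution, and
$$\|u\|\le Cm^6\|f\|\le Cm^7\sup|f| .$$
The geometry of $\hat\chi$ and the coefficients of $\mathcal L_0$ are uniformly bounded. So the local Schauder estimates give $|u|_{2,\beta}\le C_\beta(|f|_{0,\beta}+\|u\|)$, and
$$|\mathcal L_0^{-1}f|_{2,\beta}\le C_\beta\,m^7\,|f|_{0,\beta}.\tag{10}$$

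## 6. Proof of the theorem

By Lemma 2, the Hölder norms of $\chi$ and $\hat\chi$ are uniformly equivalent. By (5), $R$ is comparable to $R(p)$ on $B_p$.

**The nonlinear terms.** Let $H_\phi$ be the mean curvature of $X_\phi$, and define $\mathcal N$ by
$$R^2H_\phi=R^2H+\mathcal L\phi+\mathcal N(\phi).$$
Suppose $\phi_1,\phi_2$ have $C^{2,\beta}(B_p)$ norm at most $\eta R(p)$, where $\eta\le c$. Then the maps $X_{\phi_i}$ are immersions on $B_p$, and
$$\|\mathcal N(\phi_1)-\mathcal N(\phi_2)\|_{C^{0,\beta}(B_p)}\le C\eta\,\|\phi_1-\phi_2\|_{C^{2,\beta}(B_p)}.\tag{11}$$

To see this, dilate the sphere by $1/R(p)$. Then $B_p$ lies in a sphere of radius at least $1$, with metric $R(p)^{-2}g$ and second fundamental form $R(p)^{-1}A$. By Lemma 2, this metric is uniformly equivalent to $\hat\chi$, and both tensors are bounded with all derivatives. The dilated map $X_\phi$ is the normal graph of $f=\phi/R(p)$, and has mean curvature $R(p)H_\phi$. For small $f$, this mean curvature is a smooth function of the point and of $(f,\nabla f,\nabla^2f)$, with uniformly bounded derivatives. By Taylor's theorem, its remainder after the linear term has Lipschitz constant $C\eta$ on the $\eta$-ball of $C^{2,\beta}$. Multiplying by $R^2/R(p)$ gives (11).

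**Existence.** We look for $\phi=\tau w+u$, with $u$ invariant and $|u|_{2,\beta}\le\tau^{3/2}$. The equation $H_\phi=0$ is equivalent to $u=-\mathcal L_0^{-1}\mathcal E(u)$, where
$$\mathcal E(u)=\big[R^2H+\mathcal L_0(\tau w)\big]+(\mathcal L-\mathcal L_0)(\tau w+u)+\mathcal N(\tau w+u).$$
The function $\mathcal E(u)$ is invariant.

Since $w=O(mR)$, we may apply (11) to $\tau w$ and $0$ with $\eta=Cm\tau$. This gives $|\mathcal N(\tau w)|_{0,\beta}\le Cm\tau^2$. Together with Lemmas 2 and 3, it yields
$$|\mathcal E(0)|_{0,\beta}\le m^N\tau^2 .$$
On the ball $|u|_{2,\beta}\le\tau^{3/2}$, (11) applies with $\eta=C\tau^{1/2}$, because $R\ge\tau$. By this and Lemma 2, $\mathcal E$ has Lipschitz constant at most $C\tau^{1/2}$ on the ball.

By (10), the map $-\mathcal L_0^{-1}\mathcal E$ has Lipschitz constant at most $C_\beta m^7\tau^{1/2}\le\frac12$. It moves $0$ by at most $m^N\tau^2\le\frac12\tau^{3/2}$. It is therefore a contraction of the ball, and its fixed point satisfies
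$$|u|_{2,\beta}\le m^N\tau^2 .$$
Thus $X_\phi$ is a minimal immersion with invariant image, and $\phi$ is smooth by elliptic regularity.

**The estimate.** We have shown that
$$\|\phi\|_{C^{2,\beta}(B_p)}\le C\tau\,mR(p)+m^N\tau^2.\tag{12}$$
Since $\tau\le mR\le2$, and $m^N\tau\le\tau^\gamma$ for large $m$, this implies (1).

**Embeddedness.** Let $\delta=\min(R,\tau+|z|)$. We first show that $|\phi|\le Cm^{-2}\delta$. By (12), $|\phi|\le m^N\tau R$. On the neck, (2) and the monotonicity of $e^s/(1+s)$ for $s\ge0$ give $mR\le2(1+|t|)/(1+a)$. On the sheets, $mR\le 2$ and $|z|\ge\tau a$. So $\tau mR\le2(\tau+|z|)/a$ everywhere, and (12) gives $|\phi|\le Cm^{-2}(\tau+|z|)$, as required.

Suppose that $X_\phi(p)=X_\phi(q)$, where $p,q\in\Sigma$ and $|\phi(q)|\le|\phi(p)|$. Then the Euclidean distance from $p$ to $q$ is at most $Cm^{-2}\delta(p)$. There are two cases.

- If $|z(p)|\le2\tau$, then after dilation by $1/\tau$ both points lie in a fixed compact piece of the standard catenoid, at distance at most $Cm^{-2}$.
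- If $|z(p)|>2\tau$, then both points lie in the same component of $\Sigma\cap\{|z|\ge\tau\}$, at distance at most $Cm^{-2}R(p)$. This component is a graph of slope at most $1$, and its domain contains the horizontal segment between the two points.

In both cases, the $\hat\chi$-distance from $p$ to $q$ in $\Sigma$ is at most $Cm^{-2}$.

After dilation by $1/R(p)$, the inclusion of a $\hat\chi$-disc of fixed small radius about $p$ is uniformly bi-Lipschitz, because $R^{-1}A=O(1)$. By (12), the dilated map $X_\phi$ differs from this inclusion by at most $m^N\tau$ in $C^1$. It is therefore injective on the disc, and $p=q$.

So $X_\phi$ embeds $\Sigma$, and its lift embeds $M$ in $\mathbb S^3$. In particular, $M_\phi$ has genus $m^2+1$.

**Index and nullity.** Let $g_\phi$ and $A_\phi$ be the fundamental forms of $X_\phi$. By (12) and Lemma 2, the metric $R^{-2}g_\phi$ and the potential $R^2(|A_\phi|^2+2)$ differ pointwise from $\hat\chi$ and $V+4R^2$ by at most $m^N\tau$. The Dirichlet integral is conformally invariant, so the second variation form $Q_\phi$ satisfies
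$$|Q_\phi(f)-Q(f)|\le m^N\tau\big(\|df\|^2+\|f\|^2\big)\le m^N\tau\big(Q(f)+C\|f\|^2\big).$$
By the proof of Proposition 4, $Q_\phi$ is negative on the nonzero constants and positive definite on $W\oplus\mathbb RU$. Hence, on invariant functions, it has index one and nullity zero. ∎
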